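# Aubin's theorem on scalar curvature by Gaussian integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the Weyl tensor vanishes to order exactly $\omega$ at the centre $p$ of conformal normal coordinates, and that the scalar curvature $R$ satisfies $\nabla^\omega R(p)=0$. A theorem of Aubin, proved in detail by Madani, says that $\Delta^{\omega+1}R(p)<0$. We give a short, self-contained proof. After averaging against a Gaussian, the sign comes from one application of the Cauchy–Schwarz inequality. The method also gives a closed formula for $\Delta^{\omega+1}R(p)$, which extends the identity $\Delta R(p)=-\frac16|W(p)|^2$ to every $\omega$.

## 1. Introduction

Let $(M,g)$ be a smooth Riemannian $n$-manifold. Write $\mathrm{Rm}$, $W$ and $R$ for its curvature tensor, Weyl tensor and scalar curvature, and let $\Delta=g^{ij}\nabla_i\nabla_j$. Fix a point $p$ at which
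$$\omega=\inf\{k\ge0:\nabla^kW(p)\ne0\}$$
is finite; in particular $n\ge4$. Let $x$ be geodesic normal coordinates at $p$, and let $r=|x|$. Throughout we assume that
$$\det(g_{ij})=1+O(r^N)\qquad\text{for some }N\ge2\omega+5. \tag{1}$$

**Theorem 1** (Aubin [1, Théorème 5], Madani [10, Theorem 1]). *If $\nabla^\omega R(p)=0$, then $\Delta^{\omega+1}R(p)<0$, and $\int_{\partial B_r(p)}R\,d\sigma<0$ for all sufficiently small $r>0$.*

### Previous work

The case $\omega=0$ is the identity $\Delta R(p)=-\frac16|W(p)|^2$ of Lee and Parker [8]. Hebey and Vaugon [6] proved the cases $\omega=1,2$ in their work on the equivariant Yamabe problem. According to [10], the case $\omega=3$ was studied by L. Zhang.

Aubin sketched the general case. The only complete proof I know in the literature is Madani's. It starts from the Hebey–Vaugon curvature identities, commutes $2\omega+2$ covariant derivatives, evaluates 27 types of contractions, and compares the resulting combinatorial sums.

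A second route can be assembled from work on the Yamabe equation. The expansion of scalar curvature used by Brendle [2] and by Khuri, Marques and Schoen [7] reduces the problem to the sign of a quadratic form in the leading Taylor term of the metric. Such forms are analysed in [7, Appendix A] by an eigenspace decomposition of polynomial tensors. They can also be treated through the transverse-traceless splitting and the second variation of total scalar curvature on the round sphere. See [3, 4, 5] for recent work on these forms, and [9, §7] for a related degree-dependent estimate proved with scalar spherical harmonics.

### What is new

We also reduce the theorem to a quadratic form. The new point is to evaluate it in Gaussian space. There the dimension disappears from the computation, and the sign takes a few lines (Step 3 below). We need no splitting of tensors into types, no auxiliary elliptic equation, no calculus on the sphere, and no commutation of covariant derivatives.

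The proof uses no result from the papers above. Its geometric inputs are the Gauss lemma, the coordinate formulas for curvature, and the contracted Bianchi identity. In particular, Step 1 reproves the fact, due to Hebey and Vaugon, that $g_{ij}-\delta_{ij}$ vanishes to order $\omega+2$.

One more short computation gives an exact formula, which I have not seen elsewhere. It does not assume that $\nabla^\omega R(p)=0$, and it is not needed for Theorem 1.

**Theorem 2.** *Put $c_\ell=\dfrac{2^{\omega-2\ell-1}(\omega+1)!}{(\ell!)^2(\omega-2\ell)!}$. Under assumption (1), at $p$,*
$$\Delta^{\omega+1}R=-\sum_{0\le2\ell\le\omega}c_\ell\,\frac{|\nabla^{\omega-2\ell}\Delta^\ell\mathrm{Rm}|^2}{\omega-2\ell+3}+\sum_{0\le2\ell\le\omega-2}c_\ell\,\frac{|\nabla^{\omega-2\ell}\Delta^\ell R|^2}{\omega-2\ell-1}.$$

Aubin's hypothesis removes the second sum and leaves a negative sum of squares.

## 2. Gaussian notation

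The facts in this section are standard in Gaussian analysis; see [11, Chapter 1]. Repeated indices are summed, and $\Delta_0=\partial_i\partial_i$.

Let $\mathbb E$ denote integration against $(2\pi)^{-n/2}e^{-r^2/2}dx$ on $\mathbb R^n$. For polynomials put $\langle F,G\rangle=\mathbb E(FG)$ and $\|F\|^2=\langle F,F\rangle$. For tensors we sum over components.

The adjoint of $\partial_i$ is $\partial_i^*=x_i-\partial_i$, and $\partial_j\partial_i^*=\delta_{ij}+\partial_i^*\partial_j$. Hence polynomial vector fields satisfy
$$\langle\partial_i^*X_i,\partial_j^*Y_j\rangle=\langle X,Y\rangle+\langle\partial_jX_i,\partial_iY_j\rangle. \tag{2}$$

The operator $\partial_i^*\partial_i=x_i\partial_i-\Delta_0$ is symmetric and does not increase degree. Comparing top-degree terms shows that an eigenpolynomial of degree $m$ has eigenvalue $m$. So every polynomial $F\neq0$ has an orthogonal *Hermite expansion*
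$$F=\sum_{m=0}^{\deg F}F^{(m)},\qquad\partial_i^*\partial_iF^{(m)}=mF^{(m)},\qquad F^{(\deg F)}\ne0.$$
We say that $F^{(m)}$ has *level* $m$, and we expand tensors componentwise. By the commutation rule, $\partial_i$ lowers the level by one and $\partial_i^*$ raises it by one. Also,
$$\langle\partial_iF,\partial_iG\rangle=m\langle F,G\rangle\quad\text{if $F$ has level $m$.} \tag{3}$$

For a smooth function $f$ defined near $0$, let $[f]_k$ be its homogeneous Taylor term of degree $k$, and set $\mu_k(f)=\mathbb E\,[f]_k$. Since $\mathbb E(\partial_iF)=\mathbb E(x_iF)$, every smooth vector field $X$ satisfies
$$\mu_k(\partial_iX_i)=\mu_{k+2}(x_iX_i). \tag{4}$$

## 3. Proof of Theorem 1

### Step 1. The leading term of the metric

Partial and covariant derivatives give the same vanishing order for a tensor at $p$, and the same first nonzero derivative. If $g-I=O(r^d)$, then $W=O(r^{d-2})$. We can therefore write
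$$g=I+H+O(r^{d+1}),\qquad2\le d\le\omega+2,$$
where $H\ne0$ is a symmetric matrix of homogeneous polynomials of degree $d$. The Gauss lemma says that $g_{ij}x_j=x_i=g^{ij}x_j$. Together with (1), it gives
$$H_{ij}x_j=0,\qquad H_{ii}=0. \tag{5}$$

We claim that $d=\omega+2$. We have $\mathrm{Rm}=P(H)+O(r^{d-1})$, where
$$P(H)_{ikjl}=\tfrac12\big(\partial_k\partial_jH_{il}+\partial_i\partial_lH_{kj}-\partial_k\partial_lH_{ij}-\partial_i\partial_jH_{kl}\big).$$
Differentiating (5) gives $x_l\partial_jH_{il}=-H_{ij}$ and $x_kx_l\partial_i\partial_jH_{kl}=2H_{ij}$. With Euler's identity, these yield
$$P(H)_{ikjl}\,x_kx_l=-\tfrac12d(d+1)H_{ij}. \tag{6}$$

Suppose that $d<\omega+2$, so that $W=O(r^{d-1})$. Let $A$ be the Schouten tensor, defined by $\mathrm{Ric}=(n-2)A+(\operatorname{tr}_gA)g$, and let $S=[A]_{d-2}$. The contracted Bianchi identity
$$\nabla^lW_{ikjl}=(n-3)(\nabla_kA_{ij}-\nabla_iA_{kj})$$
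gives $\partial_kS_{ij}=\partial_iS_{kj}$. As $S$ is symmetric, $S_{ij}=\partial_i\partial_jf$ for a homogeneous polynomial $f$ of degree $d$. The trace of (6) now reads
$$(n-2)d(d-1)f+r^2\Delta_0f=0.$$
If $f\ne0$, write $f=r^{2a}\varphi$, where $a\ge0$ and the polynomial $\varphi$ is not divisible by $r^2$. The equation becomes
$$\big[(n-2)d(d-1)+2a(2a+n-2+2\deg\varphi)\big]\varphi=-r^2\Delta_0\varphi.$$
This is impossible, because the bracket is positive. Thus $f=0$, so both $A$ and $W$ are $O(r^{d-1})$. Hence $P(H)=0$, and (6) gives $H=0$, a contradiction. This proves that $d=\omega+2$.

### Step 2. The Gaussian mean of $R$

Since $N\ge2d+1$, we have $\Gamma^k_{ki}=\frac12\partial_i\log\det g=O(r^{2d})$. Hence
$$R=g^{ij}\big(\partial_k\Gamma^k_{ij}-\Gamma^k_{il}\Gamma^l_{jk}\big)+O(r^{2d-1}).$$
We use the identity $\partial_kg^{ij}=-\Gamma^i_{kl}g^{lj}-\Gamma^j_{kl}g^{il}$ and its contraction $g^{ij}\Gamma^k_{ij}=-\partial_jg^{jk}+O(r^{2d})$. They turn this into
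$$R=-\partial_i\partial_jg^{ij}+g^{ij}\Gamma^k_{il}\Gamma^l_{jk}+O(r^{2d-1}).$$
Substituting $\Gamma^k_{il}=\frac12(\partial_iH_{kl}+\partial_lH_{ik}-\partial_kH_{il})+O(r^d)$, we obtain
$$R=-\partial_i\partial_jg^{ij}+\tfrac12\,\partial_lH_{ik}\,\partial_kH_{il}-\tfrac14|\partial H|^2+O(r^{2d-1}). \tag{7}$$

Write $g=e^h$. Then $h=H+O(r^{d+1})$ and $\operatorname{tr}h=O(r^{2d+1})$. Taking the divergence of $x_ig^{ij}=x_j$ gives
$$-x_i\partial_jg^{ij}=\operatorname{tr}e^{-h}-n=\tfrac12|H|^2+O(r^{2d+1}).$$
By (4) and (7), it follows that $\mu_k(R)=0$ for $k<2d-2$, and that
$$\mu_{2d-2}(R)=\tfrac12\|H\|^2+\tfrac12\langle\partial_lH_{ik},\partial_kH_{il}\rangle-\tfrac14\|\partial H\|^2.$$
Put $v_i=\partial_j^*H_{ij}$. Applying (2) to each row of $H$, we find
$$\mu_{2d-2}(R)=-\tfrac14\big(\|\partial H\|^2-2\|v\|^2\big). \tag{8}$$

### Step 3. The sign

By (5), $v_i=-\partial_jH_{ij}$ and $x_iv_i=0$. Together with (7), this gives
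$$\partial_i^*v_i=\partial_i\partial_jH_{ij}=[R]_\omega. \tag{9}$$
Since $R=O(r^\omega)$, the hypothesis $\nabla^\omega R(p)=0$ says exactly that $\partial_i^*v_i=0$.

Fix $m\ge0$, and put $K=H^{(m)}$ and $u_i=\partial_j^*K_{ij}$. Then $u=v^{(m+1)}$, so $\partial_i^*u_i=0$. By (2), $\langle\partial_ju_i,\partial_iu_j\rangle=-\|u\|^2$. By (3), $\|\partial u\|^2=(m+1)\|u\|^2$. Therefore $L_{ij}=\partial_iu_j+\partial_ju_i$ satisfies
$$\|L\|^2=2m\|u\|^2,\qquad\langle K,L\rangle=2\|u\|^2.$$
The Cauchy–Schwarz inequality $\langle K,L\rangle^2\le\|K\|^2\|L\|^2$ now gives
$$2\|v^{(m+1)}\|^2\le m\|H^{(m)}\|^2.$$
For $m=d$ the left side is zero, because $\deg v\le d-1$. Summing over $m$,
$$\|\partial H\|^2-2\|v\|^2=\sum_{m=0}^d\Big(m\|H^{(m)}\|^2-2\|v^{(m+1)}\|^2\Big)\ge d\,\|H^{(d)}\|^2>0.$$
Since $2d-2=2\omega+2$, equation (8) shows that $\mu_{2\omega+2}(R)<0$.

### Step 4. Conclusion

For smooth $f$ we have $\Delta f=\partial_i(g^{ij}\partial_jf)+O(r^{2d})$. For $k\le2\omega$, equation (4) and the Gauss lemma give
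$$\mu_k(\Delta f)=\mu_{k+2}(x_j\partial_jf)=(k+2)\,\mu_{k+2}(f).$$
Iterating, we get
$$\Delta^{\omega+1}R(p)=\mu_0(\Delta^{\omega+1}R)=2^{\omega+1}(\omega+1)!\,\mu_{2\omega+2}(R), \tag{10}$$
which is negative.

In polar coordinates, the integral of $[R]_k$ over the unit sphere is a positive multiple of $\mu_k(R)$. The area element of $\partial B_r(p)$ is $\sqrt{\det g}=1+O(r^N)$ times the Euclidean one. Since $\mu_k(R)=0$ for $k<2\omega+2$, there is a constant $C=C(n,\omega)>0$ such that
$$r^{1-n}\int_{\partial B_r(p)}R\,d\sigma=C\,\mu_{2\omega+2}(R)\,r^{2\omega+2}+O(r^{2\omega+3}).$$
This is negative for small $r>0$. ∎

## 4. Proof of Theorem 2

Equations (8), (9) and (10) did not use the hypothesis $\nabla^\omega R(p)=0$. We drop that hypothesis and replace the inequality of Step 3 by an identity.

As before, let $K=H^{(m)}$ and $u_i=\partial_j^*K_{ij}$. Put $q=\partial_i^*u_i$ and
$$\alpha=\langle\partial_lK_{ij},\partial_jK_{il}\rangle,\qquad\beta=\langle\partial_k\partial_lK_{ij},\partial_i\partial_jK_{kl}\rangle.$$
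The tensor $P(K)_{ikjl}$ is skew in $(i,k)$ and in $(j,l)$. Using this and then (3),
$$\|P(K)\|^2=-2\langle P(K)_{ikjl},\partial_k\partial_lK_{ij}\rangle=m(m-1)\|K\|^2-2(m-1)\alpha+\beta.$$

By (2), $\alpha=\|u\|^2-\|K\|^2$. To find $\beta$, consider
$$T_{ki}=\partial_j^*\partial_kK_{ij}=\partial_ku_i-K_{ik}.$$
Compute $\langle T_{ki},T_{ik}\rangle$ from each of these two expressions, using (2) both times. The result is
$$\alpha+\beta=\big(\|q\|^2-\|u\|^2\big)-2\|u\|^2+\|K\|^2.$$
Substituting for $\alpha$ and $\beta$ gives
$$\|P(K)\|^2=(m+1)\big(m\|K\|^2-2\|u\|^2\big)+\|q\|^2. \tag{11}$$

Let $\Omega=[\mathrm{Rm}]_\omega=P(H)$ and $s=[R]_\omega$. Then $P(K)=\Omega^{(m-2)}$, which is zero for $m<2$. By (9), $q=s^{(m+2)}$. Dividing (11) by $m+1$ and summing over $m$, we obtain
$$\|\partial H\|^2-2\|v\|^2=\sum_{j\ge0}\frac{\|\Omega^{(j)}\|^2}{j+3}-\sum_{j\ge2}\frac{\|s^{(j)}\|^2}{j-1}. \tag{12}$$

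It remains to evaluate these norms. Let $F$ be homogeneous of degree $\omega$, and let $\partial^jF$ be its tensor of $j$th partial derivatives. Then $\partial^jF^{(j)}=(\partial^jF)^{(0)}=\mathbb E\,\partial^jF$. Applying (3) $j$ times gives
$$j!\,\|F^{(j)}\|^2=|\mathbb E\,\partial^jF|^2.$$
This vanishes if $\omega-j$ is odd. If $G$ is homogeneous of degree $2\ell$, then $\mathbb E\,\Delta_0G=2\ell\,\mathbb EG$ by (4), and so $\mathbb EG=\Delta_0^\ell G/(2^\ell\ell!)$. Consequently
$$\|F^{(\omega-2\ell)}\|^2=\frac{|\partial^{\omega-2\ell}\Delta_0^\ell F|^2}{4^\ell(\ell!)^2(\omega-2\ell)!}.$$

Apply this to $F=\Omega$ and $F=s$. Since $\mathrm{Rm}$ and $R$ are $O(r^\omega)$, we have $\partial^\omega\Omega=\nabla^\omega\mathrm{Rm}(p)$ and $\partial^\omega s=\nabla^\omega R(p)$. By (8) and (10), $\Delta^{\omega+1}R(p)$ equals $-2^{\omega-1}(\omega+1)!$ times the right side of (12). This is the stated formula. ∎

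The first three cases, all evaluated at $p$, are
$$\begin{aligned}
\omega=0:&\qquad\Delta R=-\tfrac16|\mathrm{Rm}|^2,\\
\omega=1:&\qquad\Delta^2R=-\tfrac12|\nabla\mathrm{Rm}|^2,\\
\omega=2:&\qquad\Delta^3R=-\tfrac65|\nabla^2\mathrm{Rm}|^2-|\Delta\mathrm{Rm}|^2+6|\nabla^2R|^2.
\end{aligned}$$
For $\omega=0$, the trace of (6) gives $\mathrm{Ric}(p)=0$. Thus $\mathrm{Rm}(p)=W(p)$, and the first line is the identity of Lee and Parker.
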